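# Top and Charm Masses from String Theory in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an asymptotically exact formula for the physical up-type Yukawa couplings of the heterotic line bundle standard model on the tetra-quadric Calabi-Yau threefold. It applies when the threefold is close to splitting into two components that meet in a product of elliptic curves. The Ricci-flat metric, the Hermitian Yang-Mills bundle metrics and the norms of the harmonic forms are all controlled analytically. Each squared coupling is an explicit constant, times a power of the logarithm of the degeneration parameter, times a theta series. We use the formula to determine the exact range of the model: every pair of positive top and charm Yukawa couplings occurs on some smooth threefold in the family. Numerical studies of this model had found mass ratios of at most about three. All statements are at tree level and at leading order in $\alpha'$.

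## I. Introduction

A quark mass in a heterotic compactification is determined by a holomorphic Yukawa coupling and by the normalisations of three fields. The holomorphic coupling is accessible to algebraic geometry. The normalisations depend on the Ricci-flat Calabi-Yau (CY) metric, on Hermitian Yang-Mills (HYM) bundle metrics and on harmonic forms, none of which is known explicitly.

Constantin, Fraser-Taliente, Harvey, Lukas and Ovrut [1] computed these quantities with neural networks for a line bundle model on the tetra-quadric [2]. They obtained the two non-zero up-type masses with an estimated error of 10%. The masses were too small and too close together to be those of the top and charm quarks. They asked whether realistic values occur anywhere in the 20-dimensional complex structure moduli space.

Later evidence pointed to a negative answer. A wider survey by the same authors found only mild hierarchies [3]. Chervonyi, Ruehle and Tomasev [4] identified two mechanisms for hierarchies and showed that both are obstructed in this model. They reported $m_t/m_c\lesssim 2$–$3$, against a required value of about $200$–$350$. Realistic hierarchies have since been obtained numerically on other manifolds [4, 5]. There are also numerical results for the standard embedding [6] and for non-Abelian bundles [7], and approximate analytic CY metrics with moduli dependence [8]. Analytic normalisations are known on magnetised tori [9] and in a large-flux approximation [10].

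In this paper we show that the answer to the question of Ref. [1] is positive. We study the threefolds
$$f(x,y)\,g(u,v)+\epsilon P(x,y,u,v)=0,\qquad T=\ln(1/|\epsilon|)\to\infty ,$$
and prove that the two normalised couplings satisfy
$$Y_i^2=\frac{3^{1/3}}{\Gamma(2/3)}\,T^{2/3}\sum_{\ell\in\mathbb Z+\tau\mathbb Z}e^{-\pi|d_i+\ell|^2/\operatorname{Im}\tau}\;\big(1+o(1)\big).$$
Here $\tau$ and $d_i$ are explicit data of the elliptic curve $f=0$. The formula remains valid when this curve degenerates slowly. A fixed-point argument then shows that every pair $(Y_1,Y_2)$ of positive numbers is attained exactly.

Our methods come from the study of collapsing CY metrics. The picture of a long neck with Tian-Yau ends [11, 12] is due to Hein, Sun, Viaclovsky and Zhang [13] and to Sun and Zhang [14]. Uniform convergence of potentials, and its improvement by Savin's theorem [15], were developed by Y. Li [16, 17] and by Li and Tosatti [18]. Our diameter argument follows Ref. [19]. We prove the metric estimates we use, because we need them with high accuracy and while the curve $f=0$ varies. The further steps are the estimates for the bundle metrics and matter fields, and a duality identity that removes the unknown Tian-Yau metric from the answer. The final theta series is an overlap integral of the type computed in Ref. [9].

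Section II describes the model and the degeneration. Section III treats the CY metric, the bundle metrics and the harmonic forms in turn. Section IV contains the results for the masses, and Section V discusses their scope.

## II. The heterotic string model

Let $\mathcal A=S\times S'$, where $S$ and $S'$ are copies of $\mathbb P^1\times\mathbb P^1$ with affine coordinates $(x,y)$ and $(u,v)$. The group $G=\mathbb Z_2\times\mathbb Z_2$ acts by $z\mapsto-z$ and $z\mapsto1/z$ on all four coordinates at once. Let $X=\{p=0\}$ be smooth, with $p$ an invariant polynomial of degree $(2,2,2,2)$ and $G$ acting freely. Supersymmetry fixes the Kähler class up to a scale, on which the couplings do not depend [1]. We take the class $(1,1,1,1)$, with Ricci-flat form $J$ and volume $\mathcal V=8$.

The up-type couplings involve the line bundles
$$\mathcal L_H=\mathcal O(0,2,-2,0),\quad \mathcal L_5=\mathcal O(1,1,0,-2),\quad \mathcal L_2=\mathcal O(-1,-3,2,2).$$
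Each is of the form $\mathcal O(k)$ with
$$k^1+k^2=-(k^3+k^4)=2n,\qquad n=1,\,1,\,-2\ \text{ respectively}. \tag{2.1}$$

The Koszul sequence gives the following representatives of their first cohomology groups [20]. Let $\alpha_u,\alpha_v$ be smooth generators of $H^1(\mathbb P^1,\mathcal O(-2))$ on the last two factors.

- For $\mathcal L_H$ we have $\nu_h=h(y)\alpha_u$, with $h$ of degree $2$.
- For $\mathcal L_5$ we have $\nu_q=q(x,y)\alpha_v$, with $q$ of degree $(1,1)$.
- For $\mathcal L_2$ we have $H^1(X,\mathcal L_2)\cong H^2(S,\mathcal O(-3,-5))$. A form $\varpi$ representing a class on the right corresponds to the restriction of any solution of $\bar\partial\nu=p\,\varpi$ on $\mathcal A$.

With $\Omega=\operatorname{Res}(dx\,dy\,du\,dv/p)$, the residue formula gives
$$\int_X\nu_h\wedge\nu_q\wedge\nu\wedge\Omega=\frac{\pm1}{2\pi i}\int_S hq\,\varpi\wedge dx\,dy\;\int_{S'}\alpha_u\wedge\alpha_v\wedge du\,dv . \tag{2.2}$$

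The Wilson line selects $G$-eigenvectors: one $h$ for the Higgs doublet, and $q_1,q_2$ for the two quark multiplets in $\mathcal L_5$. The characters of $q_1$ and $q_2$ differ by the ratio of the Higgs doublet and triplet characters. Since the triplet is projected out, its character is the one missing among the quadrics $h$. The normaliser of $G$ permutes the three eigenvectors $h$ transitively, and $G$ acting on $x$ alone does the same for the four eigenvectors $q$. Both operations preserve the family of threefolds, so we may take
$$h=1+y^2,\qquad q_1=1-xy,\qquad q_2=x+y . \tag{2.3}$$

Normalise the three HYM metrics so that their product is $1$. Write $\|[\nu]\|$ for the $L^2$ norm of the harmonic representative of a class. A hat on a holomorphic volume form denotes its multiple of unit pointwise norm. The two non-zero masses of Ref. [1] are
$$m_i=c_0\,e^{-\phi}|\langle H^u\rangle|\,Y_i,\qquad
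Y_i=\max_{0\ne[\nu]\in H^1(X,\mathcal L_2)}\frac{\sqrt{\mathcal V}\,\big|\int_X\nu_h\wedge\nu_{q_i}\wedge\nu\wedge\hat\Omega\big|}{\|[\nu_h]\|\,\|[\nu_{q_i}]\|\,\|[\nu]\|}. \tag{2.4}$$
Here $\phi$ is the dilaton and $c_0$ is a moduli-independent constant from the dimensional reduction. The maximum automatically selects the physical $G$-eigenspace, because different eigenspaces are orthogonal. With this convention, three constant orthogonal modes on a flat torus have $Y=1$. Eq. (2.2) and Serre duality on $S$ show that $Y_i>0$ for every smooth $X$.

We now specialise to
$$p=fg+\epsilon P,\qquad f=xy+\eta_1(1+x^2y^2)+\eta_2(x^2+y^2). \tag{2.5}$$
The polynomial $g(u,v)$ has the same form as $f$, with fixed coefficients and smooth zero locus $E'\subset S'$. We put $E=\{f=0\}\subset S$. This curve is smooth exactly when $\eta_1\eta_2\ne0$ and $1\pm2\eta_1\pm2\eta_2\neq0$. These conditions also say that $f$ is non-zero at all fixed points of non-trivial elements of $G$.

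We consider any sequence with $T=\ln(1/|\epsilon|)\to\infty$ of one of two kinds.

* **(A)** The curve $E$ is fixed and smooth, and $\{P=0\}$ is transverse to $E\times E'$.
* **(B)** We have $\eta_1,\eta_2\to0$ with $|\eta_i|\ge T^{-K}$ for some fixed $K$. Then $E$ tends to a cycle of four lines, and we require $\{P=0\}$ to be transverse to each (line)$\,\times E'$ and each (node)$\,\times E'$.

In both cases $P$ is a fixed invariant polynomial. A generic $P$ is transverse by Bertini's theorem. Indeed, if $h_a$ are the three quadric eigenvectors, the invariants $h_a(x)h_a(y)h_b(u)h_b(v)$ have no common zero.

## III. Metrics and harmonic forms

We write bundle metrics as $H=e^{-2\psi}$ and call $\psi$ a weight. Its curvature $dd^c\psi=\frac i\pi\partial\bar\partial\psi$ represents the first Chern class. The Fubini-Study weight on $\mathcal O(k)$ is $\psi_k^{\rm ref}$, and $\psi_J$ is a weight on $\mathcal O(1,1,1,1)$ with curvature $J$. We set $\Delta=\operatorname{tr}_Jdd^c$ and let $\mu$ be the volume measure of $X$, normalised to mass one. "Psh" means plurisubharmonic.

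A quantity is *tame* if it is bounded by a power of $T$. It is *negligible* if it is $O(T^{-N})$ for every $N$. Constants $C,c>0$ do not depend on $T$.

### A. The Ricci-flat CY metric

#### 1. Mathematical background

**The two curves.** In both cases (A) and (B), $|df|^{-1}$ is tame on $E$, so $E$ has a tubular neighbourhood of radius $T^{-C}$. The flat metric $J_E$ of area $4$ and the induced metric bound each other with tame constants and tame derivatives. The $j$-invariant is tame, so $\operatorname{diam}(E,J_E)^2=O(\ln T)$.

Let $\psi_x,\psi_y$ be weights on $\mathcal O(1,0)|_E$ and $\mathcal O(0,1)|_E$ with curvature $J_E/2$. By Green's formula on $E$ we can choose them within $O(\ln T)$ of the reference weights. Extend them smoothly and add a tame multiple of $|f|^2$. They are then strictly psh, with tame derivatives, on a neighbourhood of radius $T^{-C}$. Define $\psi_u,\psi_v$ near $E'$ in the same way, so that the symmetry $u\leftrightarrow v$ of $g$ exchanges them.

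Near $E'$ and $E$ respectively, put
$$\rho=2\psi_u+2\psi_v-\ln|g|,\qquad \tilde\rho=2\psi_x+2\psi_y-\ln|f| .$$
We extend these functions by extending the weights smoothly, within $O(\ln T)$ of the reference weights. The function $\rho$ is taken symmetric in $u,v$ and independent of $T$. Let $r=\rho/T$ and $\tilde r=\tilde\rho/T$. Eq. (2.5) gives
$$r+\tilde r\ge1-o(1)\quad\text{on }X. \tag{3.1}$$
Finally, let $Z=S'\setminus E'$, $\Omega_Z=du\,dv/g$ and $\Omega_E=\operatorname{Res}(dx\,dy/f)$, and define $\Omega_{E'}$ likewise.

**Three known results.**

*Tian-Yau metric* ([11, 12]; see Theorem 3.3 of [13]). For a suitable additive constant in $\rho$, there is a complete Kähler metric $\omega=dd^c\varphi$ on $Z$ with $\omega^2$ a constant multiple of $\Omega_Z\wedge\bar\Omega_Z$ and
$$\varphi=\rho^{3/2}+O(e^{-c\sqrt\rho}), \tag{3.2}$$
together with all derivatives. By the maximum principle, $\varphi$ is symmetric in $u,v$. Since $dd^c\rho$ has degree $8$ along $E'$, the volume per unit $\rho$ tends to $8\cdot\frac32\cdot\frac34=9$.

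*Savin's theorem* ([15], Theorem 4.8 of [16], combined with Schauder estimates). Let $F_0$ be a smooth strictly psh function on a ball, with constant Monge-Ampère determinant. Suppose that $F_0+F$ is smooth and psh, with determinant $1+F_1$ times that of $F_0$. If $\|F\|_{C^0}+\|F_1\|_{C^{j-2,1/2}}$ is small enough, then $\|F\|_{C^{j,1/2}}$ on the half-size ball is at most a constant times this quantity.

*Green's function bound.* On a compact CY threefold of diameter $D$,
$$\sup F-\int F\,d\mu\le CD^2\,\|(\Delta F)_-\|_{L^4(\mu)}, \tag{3.3}$$
with $C$ universal. This follows from the standard heat kernel and eigenvalue bounds for non-negative Ricci curvature [21]. They show that the Green's function is at least $-CD^2$ and has $L^{4/3}$ norm at most $CD^2$.

**Lemma 1.** *For large $T$ the threefold $X$ is smooth and $G$ acts freely. The distribution of $(r,\tilde r)$ under $\mu$ tends to the uniform distribution on the segment $r+\tilde r=1$, $0\le r\le1$.*

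*Proof.* On $X$, one of $|f|,|g|$ is $O(|\epsilon|^{1/2})$. At a singular point, $g\,df+f\,dg=-\epsilon\,dP$ then forces $|f|,|g|\le T^C|\epsilon|$. At any such point $P$ is exponentially small. By transversality, its derivative along the level set of $(f,g)$ is bounded below, so $dp\neq0$. Thus $X$ is smooth. At the fixed points $|fg|\ge T^{-C}$, so $X$ misses them.

We now integrate $|\Omega\wedge\bar\Omega|$. The region $|f|,|g|\le T^C|\epsilon|$ has $f$, $g$ and one further function as local coordinates, and its mass is at most $T^{C'}|\epsilon|^2$.

Where $\rho\le T-C\ln T$, with $C$ large, $X$ fibres over $Z$ in curves $f=-\epsilon P/g$ close to $E$. The measure pushes forward to $(1+o(1))\|\Omega_E\|^2|\Omega_Z\wedge\bar\Omega_Z|$. Hence $\{r\le b\}$ has mass
$$4\pi T\,\|\Omega_E\|^2\|\Omega_{E'}\|^2\,(b+o(1)),\qquad 0<b<1,$$
and the same formula with $b=1$ gives the mass of the whole region $\rho\le T-C\ln T$.

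The same statements hold for $\tilde r$. In case (B) this uses $\int_{|f|\ge T^{-C}}|f|^{-2}=O(\ln^2T)$, which follows by writing $f=z_1z_2+\text{const}$ near each node.

These three regions cover $X$. Away from $r=0$ and $\tilde r=0$, Eq. (2.5) gives $r+\tilde r=1+o(1)$ except where $|P|\le e^{-\sqrt T}$. By transversality this exceptional set has relative measure $o(1)$. ∎

**Product structure and neck charts.** For fixed $b<1$, the set $U(b)=\{r\le b\}\subset X$ is an exponentially small graph over a region of $E\times Z$. Nearest-point projection to $E$ identifies its complex structure, its line bundles and $\Omega$ with those of the product, where the volume form is $\pm\Omega_E\wedge\Omega_Z$. The errors and all their derivatives are exponentially small in $T$.

If also $r\ge a>0$, we may replace $Z$ by the normal bundle of $E'$ with the same accuracy. The universal cover then has coordinates $(e,e',\zeta)$ and holomorphic frames in which
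$$\psi_x+\psi_y=|e|^2,\quad 2\psi_u+2\psi_v=|e'|^2,\quad \rho=|e'|^2-\operatorname{Re}\zeta,\quad\Omega\propto de\,de'\,d\zeta .$$
A *neck chart* is a ball of fixed small radius in the coordinates $(e/\sqrt T,\,e'/\sqrt T,\,\zeta/T)$. A negligible change makes these coordinates holomorphic on $X$. The chart covers a whole cross-section $r=\text{const}$ many times. By Lemma 1, its normalised Lebesgue measure pushes forward to at most $C\mu$. There are similar charts with the roles of $f$ and $g$ exchanged.

**Lemma 2.** *Let $F$ be a function on $X$ whose derivatives of each order $j\geq 1$ are at most $C_jT$ in a neck chart. Then the oscillation of $F$ on the cross-section through the centre is negligible.*

*Proof.* On a flat torus of diameter $\delta$, a function whose $j$-th derivatives are at most $M$ oscillates by at most $C_jM\delta^j$. The period of $\operatorname{Im}\zeta/T$ is $2\pi/T$, so $F$ differs negligibly from its circle average. At fixed $r$ this average is a function on $E\times E'$, whose diameter in the chart is $O(\sqrt{\ln T/T})$. Apply the same bound with $j$ arbitrarily large. ∎

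#### 2. Analytic realisation

We first build comparison weights for all real classes $t$ near $\mathbf 1=(1,1,1,1)$. Their volume is $\mathcal V(t)=2(t_1+t_2)t_3t_4+2t_1t_2(t_3+t_4)$. Define $s_t(r)\in[0,\frac12\min(t_3,t_4)]$ by
$$2(t_1+t_2)(t_3-2s_t)(t_4-2s_t)=\mathcal V(t)\,r,\qquad 0\le r\le r_*=\frac{2(t_1+t_2)t_3t_4}{\mathcal V(t)}, \tag{3.4}$$
and $s_t=0$ for $r\ge r_*$. The function $B_t(r)=\int_r^\infty s_t$ is convex on $[0,\infty)$. We extend functions of $r$ as constants to $r<0$. Define $\tilde B_t$ by exchanging $(t_1,t_2)$ with $(t_3,t_4)$. Its threshold is $1-r_*$.

**Lemma 3.** *For each such $t$ there is a psh $C^{1,1}$ weight*
$$\Psi_t=\psi_t^{\rm ref}+TB_t(r)+T\tilde B_t(\tilde r)+o(T)$$
*whose curvature $\theta_t$ satisfies $\theta_t^3=(\mathcal V(t)/8+o(1))J^3$ outside a set of measure $o(1)$.*

*Proof.* Near $E'$, the weight $t_3\psi_u+t_4\psi_v+TB_t(r)$ has curvature
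$$(t_3-2s_t)\,dd^c\psi_u+(t_4-2s_t)\,dd^c\psi_v+T^{-1}B_t''\,d\rho\wedge d^c\rho\ge0 .$$
With $s_0=s_t(0)$, the weight $\psi^{\rm ref}_{(t_3-2s_0,\,t_4-2s_0)}+s_0\ln|g|+\text{const}$ is psh on all of $S'$. Fix a small $a>0$ and choose the constant so that the two weights agree to $o(T)$ at $r=a/2$. Since $s_t<s_0$ for $r>0$, the second is larger near $r=a/4$ and the first is larger for $r\ge a$. Their regularised maximum therefore glues them into a psh weight on $S'$, within $O(aT)$ of $\psi^{\rm ref}+TB_t(r)$.

Do the same on $S$, add the two weights and restrict to $X$. On $a\le r\le r_*-a$, the term $\tilde B_t$ vanishes by (3.1). Up to negligible errors, $\theta_t^3/6$ is then the invariant probability measure on the cross-section times
$$2(t_1+t_2)\cdot2(t_3+t_4-4s_t)\,|ds_t|=\mathcal V(t)\,dr .$$
By Lemma 1, $J^3/6$ is the same measure times $(8+o(1))\,dr$. The range $a\le\tilde r\le1-r_*-a$ is treated identically. The rest has measure $O(a)+o(1)$. Now let $a\to0$ sufficiently slowly. ∎

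For $t=\mathbf 1$ we have
$$B_{\mathbf 1}(r)=\tilde B_{\mathbf 1}(r)=\tfrac1{12}-\tfrac r2+\tfrac{\sqrt2}3r^{3/2},\qquad 0\le r\le\tfrac12. \tag{3.5}$$

**Proposition 1.** *We have $\operatorname{diam}(X,J)^2\le CT$ and, after adding a constant, $\psi_J=\Psi_{\mathbf 1}+o(T)$ uniformly on $X$. On $U(3/10)$, with all derivatives,*
$$J=J_E+\lambda\omega+\text{negligible},\qquad\lambda=\tfrac{\sqrt2}{3}\,T^{-1/2}(1+o(1)). \tag{3.6}$$

*Proof.* **Diameter.** In a neck chart at $r=1/4$, the metric $\theta_{\mathbf 1}/T$ is uniformly Euclidean. Since $\int_X J\wedge\theta_{\mathbf 1}^2=48$, the average of $\operatorname{tr}_{\theta_{\mathbf 1}}J$ over the chart is bounded. The average $J$-length of a straight segment in the chart is therefore at most $C\sqrt T$. So some geodesic ball of radius $C\sqrt T$ has measure at least $c$. For non-negative Ricci curvature, volume comparison bounds the measure of a ball of radius $R$ by $CR/\operatorname{diam}$. This proves the first claim.

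**Lower bound on $\psi_J$.** Normalise $F=\Psi_{\mathbf 1}-\psi_J$ to have mean zero. The inequality of arithmetic and geometric means gives
$$\Delta F\ge3(\theta_{\mathbf 1}^3/J^3)^{1/3}-3 .$$
The right side is at least $-3$ everywhere, and at least $-o(1)$ outside a set of measure $o(1)$. By (3.3), $\sup F\le o(T)$. Hence also $\|F\|_{L^1(\mu)}=o(T)$.

**Upper bound on $\psi_J$.** Fix $a>0$. On a neck chart of small radius $a'$, centred in $a\le r\le\frac12-a$, the weight $\psi_J$ is psh and $\Psi_{\mathbf 1}$ varies by $O(a'T)$. The sub-mean-value inequality gives $-F\le Ca'T+C_{a'}\|F\|_{L^1}$ at the centre. Thus $-F\le o(T)$ on this range of $r$, and likewise on the same range of $\tilde r$.

Three regions remain. On each of them $\Psi_{\mathbf 1}-\psi^{\rm ref}_{\mathbf 1}$ varies by $O(aT)$. Let $\mathbb D\subset S$ and $\mathbb D'\subset S'$ denote holomorphic discs of radius $T^{-C}$ transverse to $E$ and $E'$.

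- The region $r\le a$ is covered by compact slices lying in $X\cap(\mathbb D\times S')$. On these, $\psi_J-\frac12\ln|g|$ is a psh function, equal to $\psi_J-\psi^{\rm ref}_{\mathbf 1}+O(aT)$.
- The region $\tilde r\le a$ is treated in the same way, using $\ln|f|$.
- The region $r,\tilde r\ge\frac12-a$ is covered by compact slices lying in $X\cap(\mathbb D\times\mathbb D')$. On these, $\psi_J$ is psh and $\psi^{\rm ref}_{\mathbf 1}$ is bounded.

The boundary of every slice lies in the part already treated. The maximum principle gives $-F\le CaT+o(T)$ everywhere. Since $a$ is arbitrary, $F=o(T)$.

**The metric.** On $U(2/5)$ put
$$\Psi^0=\psi_x+\psi_y+\tfrac12\ln|g|+\lambda\varphi .$$
The volume form of $dd^c\Psi^0=J_E+\lambda\omega$ is a constant multiple of $|\Omega\wedge\bar\Omega|$, up to a negligible error. Choose $\lambda$ so that the constant equals that of $J$. Comparing volumes per unit $\rho$ gives $4\cdot9\lambda^2=(8+o(1))/T$, as in (3.6).

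By (3.2), (3.5) and the bounds just proved, $\psi_J-\Psi^0=\text{const}+o(T)$. Apply Savin's theorem to $\psi_J/T$ in a neck chart at $r=1/3$. Lemma 2 then shows that $\psi_J-\Psi^0$ is constant on $r=1/3$, up to a negligible error.

For any large $N$, the weights $\Psi^0\pm T^{-N}\varphi$ are Kähler on $U(1/3)$. Their volume forms are strictly larger and strictly smaller than that of $J$. The maximum principle bounds the oscillation of $\psi_J-\Psi^0$ on $U(1/3)$ by $O(T^{3/2-N})$, so it is negligible. Finally, the model metric is almost flat on balls of radius $T^{-2}$. Savin's theorem on these balls gives (3.6). ∎

### B. The HYM bundle metrics

#### 1. Mathematical background

The HYM weight $\psi_k$ on $\mathcal O(k)$ solves $\operatorname{tr}_Jdd^c\psi_k=0$ and is unique up to a constant. To write down its model on $E\times Z$, we need one auxiliary weight.

**Lemma 4.** *The bundle $\mathcal O(-1,1)|_Z$ has a weight $\beta$ with $dd^c\beta\wedge\omega=0$ that differs from the reference weight by a bounded function.*

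*Proof.* Choose a smooth weight $\beta_0$ on $S'$ that is odd under $u\leftrightarrow v$ and equals $\psi_v-\psi_u$ near $E'$. Its curvature $\mathcal F$ restricts to zero on $E'$, so $|\mathcal F|_\omega=O(e^{-\rho/2})$. Solve $(\mathcal F+dd^cF_R)\wedge\omega=0$ on $\{\rho\le R\}$ with zero boundary values.

Since $\mathcal F\wedge\omega=d(\mathcal F\wedge d^c\varphi)$, integration by parts bounds $\|dF_R\|_{L^2}$ independently of $R$. The function $F_R$ is odd, so it has mean zero on each set $\{\rho\le R_0\}$. The Poincaré inequality and interior estimates then bound it on any such fixed set.

For large $\rho$, Eq. (3.2) gives $\operatorname{tr}_\omega dd^c(1-1/\rho)=-(2+o(1))\rho^{-5/2}$. Hence $C(1-1/\rho)$ is a barrier for $\pm F_R$, and $F_R$ is uniformly bounded. Let $F_\infty$ be a subsequential limit and put $\beta=\beta_0+F_\infty$. ∎

For $k$ as in (2.1), define
$$\psi^0_k=k^1\psi_x+k^2\psi_y-\frac n2\big(\ln|g|+\lambda\varphi\big)+\frac{k^4-k^3}{2}\,\beta . \tag{3.7}$$
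With respect to $J_E+\lambda\omega$, its curvature has trace $\frac12(k^1+k^2)-n=0$. The three model weights add up to zero.

#### 2. Analytic realisation

We control $\psi_k$ on all of $X$ by varying the Kähler class in the direction $k$. Define
$$\Lambda(r)=\tfrac16-\tfrac r2+\tfrac{\sqrt2}{6}r^{3/2}\quad(0\le r\le\tfrac12),\qquad\Lambda(r)=0\quad(r\ge\tfrac12).$$
This function is continuous, and strictly decreasing on $[0,\frac12]$.

**Proposition 2.** *After adding a constant, $\psi_k-\psi^0_k$ is negligible on $U(1/5)$, with all derivatives. With the same constant, uniformly on $X$,*
$$\psi_k=\psi^{\rm ref}_k+nT\big(\tfrac16-\Lambda(r)+\Lambda(\tilde r)\big)+o(T). \tag{3.8}$$

*Proof.* Put $t=\mathbf 1+\delta k$. Then $\mathcal V(t)=8+O(\delta^2)$, since $\sum_i k^i=0$. The solution of (3.4) is uniformly Lipschitz in $\delta$. At $\delta=0$ its derivative is $n(\frac14\sqrt{2r}-\frac12)$ for $0<r<\frac12$, and zero for $r>\frac12$. Dominated convergence gives, uniformly in $r$,
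$$B_t=B_{\mathbf 1}-\delta n\Lambda+o(\delta),\qquad\tilde B_t=B_{\mathbf 1}+\delta n\Lambda+o(\delta).$$

Normalise $W=\psi_k^{\rm ref}+nT(\Lambda(\tilde r)-\Lambda(r))-\psi_k$ to have mean zero, and consider $F=\Psi_t-\psi_J-\delta\psi_k$. By Proposition 1,
$$F=\delta W+T\,o(\delta)+o(T),$$
where the last error is taken at fixed $\delta$. The HYM equation gives $\Delta F=\operatorname{tr}_J\theta_t-3$. This is at least $-3$ everywhere, and at least $-C\delta^2-o(1)$ outside a set of measure $o(1)$. Eq. (3.3) yields
$$\sup(\delta W)\le T\,o(\delta)+o(T).$$
Use both signs of $\delta$, let $T\to\infty$, and then let $\delta\to0$. We obtain $W=o(T)$, which is (3.8) up to a constant.

By (3.2) and Lemma 4, $\psi_k^0$ satisfies (3.8) on $U(3/10)$. So there $\psi_k-\psi^0_k=\text{const}+o(T)$, and its Laplacian is negligible by (3.6). Schauder estimates in a neck chart and Lemma 2 show that it is constant on $r=1/4$, up to a negligible error. The barriers $\pm T^{-N}\varphi$ extend this to $U(1/4)$. Interior estimates give the derivatives on $U(1/5)$. ∎

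We use this normalisation from now on. The product of the three HYM metrics is then $1$, up to a negligible constant.

### C. The harmonic forms

#### 1. Mathematical background

On $(Z,\omega)$, give $\mathcal O(-2,0)$ and $\mathcal O(0,-2)$ the weights $-\frac12\ln|g|+\beta$ and $-\frac12\ln|g|-\beta$. Multiplication by $g$ makes them dual Hermitian line bundles. The forms $\alpha_u$ and $\alpha_v$ are square integrable. Set
$$N_u=\inf_{\sigma\in C_c^\infty}\|\alpha_u+\bar\partial\sigma\|^2,\qquad N_v=\inf_{\sigma\in C_c^\infty}\|\alpha_v+\bar\partial\sigma\|^2 .$$
These definitions involve the Tian-Yau metric, which is not known explicitly. The masses depend only on the product $N_uN_v$, and this can be evaluated exactly.

**Lemma 5.** *We have* $\sqrt{N_uN_v}=I$, *where* $I=\big|\int_Z\alpha_u\wedge\alpha_v\wedge g\,\hat\Omega_Z\big|>0$.

*Proof.* The integral is non-zero because $g\hat\Omega_Z$ is a constant multiple of $du\,dv$. It is unchanged by adding $\bar\partial$ of a compactly supported section to either form. So the Cauchy-Schwarz inequality gives $I\le\sqrt{N_uN_v}$.

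For the converse, we first show that every smooth, closed, square integrable $(0,1)$-form $\gamma$ with values in $\mathcal O(0,-2)$ can be written as
$$\gamma=c\,\alpha_v+\bar\partial\sigma,\qquad c\in\mathbb C,\quad\sigma\in L^2 . \tag{3.9}$$
Take local coordinates $(z,w)$ with $E'=\{w=0\}$. The bundle metric is comparable to $|w|$, and $\omega$ is comparable to $\rho^{1/2}|dz|^2+\rho^{-1/2}|dw/w|^2$. Square integrability therefore reads
$$\int\Big(\rho^{-1/2}|w|^{-1}|\gamma_{\bar z}|^2+\rho^{1/2}|w|\,|\gamma_{\bar w}|^2\Big)d^2z\,d^2w<\infty .$$
By Cauchy-Schwarz, $\gamma$ is integrable across $E'$ and $\delta^{-1}\int_{|w|<\delta}|\gamma_{\bar z}|\to0$ as $\delta\to0$. So $\gamma$ extends to a closed current on $S'$. As $h^1(S',\mathcal O(0,-2))=1$, we get $\gamma=c\alpha_v+\bar\partial\sigma$, with $\sigma$ integrable on $S'$ and smooth on $Z$.

On almost every disc $z=\text{const}$, the section $\sigma$ is the Cauchy transform of $\partial_{\bar w}\sigma$ plus a holomorphic function. The holomorphic part is controlled by its values on an annulus away from $w=0$. By the Stein-Weiss inequality [22], the Cauchy transform is bounded from $L^2(|w|\,d^2w)$ to $L^2(|w|^{-1}d^2w)$. Thus $\int|\sigma|^2|w|^{-1}d^2z\,d^2w<\infty$, which proves (3.9). Since $Z$ is complete, $\bar\partial\sigma$ lies in the $L^2$ closure of $\bar\partial C_c^\infty$.

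Now let $\alpha$ be the projection of $\alpha_u$ orthogonal to $\bar\partial C_c^\infty$. It is harmonic and $\|\alpha\|^2=N_u$. Define $\gamma$ by requiring $\int\alpha'\wedge\gamma\wedge g\hat\Omega_Z=\langle\alpha',\alpha\rangle$ for all $\alpha'$. Then $\gamma$ is closed and $|\gamma|=|\alpha|$ pointwise. Applying (3.9), we find
$$N_u=\Big|\int\alpha\wedge\gamma\wedge g\hat\Omega_Z\Big|=|c|\,I,\qquad N_u=\|\gamma\|^2\ge|c|^2N_v .$$
Eliminating $c$ gives $N_uN_v\le I^2$. ∎

#### 2. Analytic realisation

For $\mathcal L_2$ we choose representatives adapted to the degeneration. Solve $\bar\partial\xi=f\varpi$ on $S$ and $\bar\partial\xi'=P\varpi$ on $\mathcal A$, and put
$$\nu_\xi=g\,\xi+\epsilon\,\xi' .$$
The bundle $\mathcal O_S(-1,-3)$ has no cohomology, so these equations are solvable, and $[\varpi]\mapsto[\xi|_E]$ is an isomorphism onto $H^1(E,\mathcal O(-1,-3))$. We change $\xi$ by an exact form so that $\xi|_E$ is harmonic for the flat data on $E$.

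Take $\varpi$ in the unit sphere of a fixed space of representatives. Then $\xi$ and $\xi'$ have tame derivatives. Serre duality on $E$ shows that $\|\xi\|_E^{-1}$ is also tame.

**Proposition 3.** *Up to factors $1+o(1)$, uniformly in the classes,*
$$\|[\nu_h]\|^2=\lambda N_u\|h\|_E^2,\qquad\|[\nu_q]\|^2=\lambda N_v\|q\|_E^2,\qquad\|[\nu_\xi]\|^2=\Gamma(\tfrac53)\Big(\frac3T\Big)^{2/3}\|\xi\|_E^2 .$$

*Proof.* Let $\nu$ be one of the three explicit representatives.

**The form $\nu$ is concentrated near $r=0$.** Its squared norm on a region is the absolute value of $\frac12\int H\,\nu\wedge\bar\nu\wedge J^2$. Since $\int_XJ^{\rm ref}\wedge J^2=48$, this norm is at most
$$C\sup\Big(|\nu|_{\rm ref}\;e^{\psi_k^{\rm ref}-\psi_k}\Big),$$
where the supremum is taken over the region. For $n=1$, Eq. (3.8) shows that this is exponentially small on $r\ge1/10$.

For $n=-2$ we have $|\nu_\xi|_{\rm ref}\le T^Ce^{-T\min(r,1)}$. The exponent, divided by $T$, is at most
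$$-\min(r,1)+\tfrac13-2\Lambda(r)+2\Lambda(\tilde r)+o(1).$$
By (3.1), this equals $-\frac{\sqrt2}3r^{3/2}+o(1)$ for $r\le\frac12$, and it is at most $-\frac16+o(1)$ for $r\ge\frac12$. In all three cases the norm of $\nu$ outside $U(1/10)$ is therefore negligible.

**The harmonic correction can be cut off.** Let $\nu+\bar\partial\sigma$ be the harmonic representative, so that $\|\bar\partial\sigma\|\le\|\nu\|$. The Bochner-Kodaira identity and the HYM equation give $\|\nabla\sigma\|^2=2\|\bar\partial\sigma\|^2$.

On each copy of $E$, the model connection has constant curvature of degree $4n\neq0$, and the area is $4$. Its lowest Landau level is a positive constant, independent of the shape of $E$. Propositions 1 and 2 therefore give
$$\|\sigma\|_{U(1/5)}\le C\|\nabla\sigma\|\le C\|\nu\| .$$

Let $\chi(r)$ be a cutoff equal to $1$ on $U(1/10)$ and supported in $U(1/5)$. By (3.6), $|d\chi|=O(T^{-1/2})$. We have
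$$\nu+\bar\partial(\chi\sigma)=\chi(\nu+\bar\partial\sigma)+(1-\chi)\nu+\sigma\bar\partial\chi .$$
So the infimum of $\|\nu+\bar\partial\sigma'\|$ over $\sigma'$ supported in $U(1/5)$ exceeds $\|[\nu]\|$ by at most $o(1)\|\nu\|$. For such $\sigma'$, the same two inequalities bound $\|\sigma'\|+\|\nabla\sigma'\|$ by $C\|\bar\partial\sigma'\|$. Hence the infimum can be computed in the product model, with negligible error.

**The product model.** For $\nu_h$, project $\sigma'$ along each copy of $E$ onto the line spanned by $h$. This does not increase the norm. The squared infimum is therefore
$$\lambda\|h\|_E^2\,\inf_{\sigma''}\int_{r\le1/5}e^{\lambda\varphi}\,|\alpha_u+\bar\partial\sigma''|^2\,\frac{\omega^2}2 .$$
The factor $e^{\lambda\varphi}$ is at least $1-o(1)$. It tends to $1$ pointwise and is at most $Ce^{\rho/2}$ on this region, while the bundle metric decays like $e^{-\rho}$. The first property gives the lower bound $N_u-o(1)$ for the infimum over $\sigma''$. Dominated convergence for a fixed $\sigma''$ gives the matching upper bound. Since $N_u>0$, we also have $\|\nu_h\|^2\le C\lambda N_u\|h\|_E^2$, so the error $o(1)\|\nu\|$ above is a relative error. The form $\nu_q$ is treated in the same way.

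In the product model $\nu_\xi=g\,\xi|_E$. It is orthogonal to every $\bar\partial\sigma'$, because $\xi|_E$ is harmonic. By (3.7), its squared norm is $\|\xi\|_E^2$ times
$$\lambda^2\int_{r\le 1/5}e^{-2\lambda\varphi}\frac{\omega^2}2\sim9\lambda^2\int_0^\infty e^{-2\lambda\rho^{3/2}}d\rho=9\lambda^2\,\Gamma(\tfrac53)(2\lambda)^{-2/3}.$$
Inserting $\lambda$ from (3.6) completes the proof. ∎

## IV. Yukawa couplings and masses

The group $G$ acts freely on $E$, hence by translations. Write $E/G=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $\tau_2=\operatorname{Im}\tau$. Each of $h,q_1,q_2$ has four zeros on $E$, which form one $G$-orbit. Let $d_i\in E/G$ be the difference between the zero of $q_i$ and the zero of $h$, and define
$$\Theta_\tau(d)=\sum_{\ell\in\mathbb Z+\tau\mathbb Z}e^{-\pi|d+\ell|^2/\tau_2}.$$

**Theorem 1.** *Along every sequence of type (A) or (B),*
$$Y_i^2=\kappa\,T^{2/3}\,\Theta_\tau(d_i)\,\big(1+o(1)\big),\qquad\kappa=\frac{3^{1/3}}{\Gamma(2/3)} . \tag{4.1}$$
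*In particular, the leading term is independent of $g$ and $P$.*

*Proof.* The residue formula on $S$ turns the first factor of (2.2), including $1/2\pi i$, into $\pm\int_Ehq\,\xi\wedge\Omega_E$. The holomorphic coupling on $X$ thus equals the one on $E\times Z$ with volume form $\Omega_E\wedge\Omega_Z$. The pointwise norm of $\Omega$ is constant, so it can be evaluated on $U(1/5)$ using (3.6). This gives
$$\Big|\int_X\nu_h\wedge\nu_q\wedge\nu_\xi\wedge\hat\Omega\Big|=\lambda I\,\Big|\int_Ehq\,\xi\wedge\hat\Omega_E\Big|\,(1+o(1)).$$
By Serre duality, the maximum of the last integral over $\|\xi\|_E=1$ is $\|hq\|_E$.

Insert this and Proposition 3 into (2.4). By Lemma 5, the factor $\lambda I$ cancels against $\lambda\sqrt{N_uN_v}$. Using $\mathcal V=8$ and the area $4$ of $E$, we get
$$Y_i^2\sim\frac{2}{\Gamma(5/3)}\Big(\frac T3\Big)^{2/3}\frac{\langle|h|^2|q_i|^2\rangle}{\langle|h|^2\rangle\langle|q_i|^2\rangle}, \tag{4.2}$$
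where the brackets denote flat averages on $E$. The prefactor equals $\kappa T^{2/3}$.

The functions $|h|^2$ and $|q_i|^2$ descend to $E/G$. Each is the squared norm of a section of a degree-one bundle of constant curvature. Each is therefore a multiple of a translate of
$$M(z)=|\vartheta_1(\pi z|\tau)|^2e^{-2\pi(\operatorname{Im}z)^2/\tau_2}.$$
A Gaussian integral shows that the Fourier coefficients of $M/\langle M\rangle$ have modulus $e^{-\pi|\ell|^2/2\tau_2}$. By Parseval's identity, the ratio in (4.2) is
$$\sum_\ell e^{-\pi|\ell|^2/\tau_2}\,e^{2\pi i\operatorname{Im}(\bar\ell d_i)/\tau_2}.$$
Poisson summation identifies this with $\Theta_\tau(d_i)$. ∎

To express $\tau$ and $d_i$ through the coefficients of $f$, we use the classical parametrisation
$$x(z)=\frac{\vartheta_1(\pi z|2\tau)}{\vartheta_4(\pi z|2\tau)}=\sqrt{\mathsf k}\,\operatorname{sn}(2\mathsf Kz),\qquad y=x(z+2d).$$
Here $\mathsf k$ and $\mathsf K$ are the Jacobi modulus and quarter period for the parameter $2\tau$, and $2d\notin\mathbb Z+\tau\mathbb Z$. The shifts $z\mapsto z+1$ and $z\mapsto z+\tau$ generate $G$. The addition theorem for $\operatorname{sn}$ gives $f(x,y)=0$ with
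$$\eta_2=-\frac1{2\operatorname{cn}(4\mathsf Kd)\operatorname{dn}(4\mathsf Kd)},\qquad\eta_1=-x(2d)^2\,\eta_2 . \tag{4.3}$$
We have $x(-z)=-x(z)$, $x(1-z)=x(z)$ and $x(\tau/2)=i$. So the zeros of $h,q_1,q_2$ in (2.3) lie at $\frac\tau2-2d$, $\frac{1-\tau}2-d$ and $-d$. Therefore
$$d_1=d+\tfrac12,\qquad d_2=d-\tfrac\tau2 . \tag{4.4}$$

We can now determine which masses the model produces.

**Theorem 2.** *As $X$ ranges over the smooth invariant tetra-quadrics on which $G$ acts freely, the set of values of $(Y_1,Y_2)$ is exactly $(0,\infty)^2$. Hence, for any fixed dilaton and non-zero Higgs expectation value, every pair of positive charm and top masses is attained.*

*Proof.* Positivity was shown in Section II. For the converse, fix $g$ and a polynomial $P$ as in case (B). Take
$$\tau=i\tau_2,\qquad d=i\big(\tfrac14\tau_2+b\big),$$
with $b$ real and bounded and $\tau_2\to\infty$. The leading terms of the theta series in (4.3) give
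$$\eta_1\sim-e^{-\pi\tau_2/2+2\pi b},\qquad\eta_2\sim-e^{-\pi\tau_2/2-2\pi b}. \tag{4.5}$$
The sum defining $\Theta_\tau$ factorises. The sum in the real direction is asymptotic to $\sqrt{\tau_2}$, and one term dominates in the imaginary direction. Thus
$$\Theta_\tau(d_1)\sim\sqrt{\tau_2}\,e^{-\pi\tau_2/16-\pi b/2},\qquad\Theta_\tau(d_2)\sim\sqrt{\tau_2}\,e^{-\pi\tau_2/16+\pi b/2}.$$

Introduce a second bounded real parameter $b'$, and choose $\epsilon=e^{-T}$ by
$$\kappa\,T^{2/3}\sqrt{\tau_2}\,e^{-\pi\tau_2/16}=e^{b'} .$$
Then $T\to\infty$ and $|\eta_i|=T^{-16/3+o(1)}$, so every such sequence is of type (B). Lemma 1 and Theorem 1 hold along all these sequences. They therefore hold uniformly for $(b,b')$ in any closed square. For large $\tau_2$, all threefolds over the square are smooth with free $G$-action, and uniformly
$$(\ln Y_1^2,\ \ln Y_2^2)\longrightarrow\big(b'-\tfrac\pi2b,\ \ b'+\tfrac\pi2b\big). \tag{4.6}$$

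The left side of (4.6) is continuous in $(b,b')$. This is because the Ricci-flat and HYM metrics vary continuously in smooth families, and the three cohomology groups have constant dimension. The right side is an invertible linear map $L$.

Given a target in $\mathbb R^2$, centre the square at its preimage $\mathbf b_0$ under $L$. Write the left side as $L+\mathcal E$. For large $\tau_2$, the continuous map $\mathbf b\mapsto\mathbf b_0-L^{-1}\mathcal E(\mathbf b)$ sends the square into itself. By Brouwer's theorem it has a fixed point, and at this point the target is attained exactly. ∎

On the family used in this proof, the mass ratio takes a simple form:
$$\frac{m_1}{m_2}=\Big|\frac{\eta_2}{\eta_1}\Big|^{1/8}\big(1+o(1)\big). \tag{4.7}$$
The eighth root suggests why numerical searches found only mild hierarchies. In this limit, a ratio of $10^3$ between the two coefficients gives a mass ratio of about $2.4$. A mass ratio of $250$ needs a coefficient ratio of about $1.5\times10^{19}$.

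There is no conflict with the two obstructions of Ref. [4]. They concern zeros of the holomorphic coupling and degenerations in which $p$ acquires a squared factor, and neither occurs here. The hierarchy arises on the long torus $E/G$, where the two quark wave functions lie at different distances from the Higgs wave function. Theorem 2 does show that no upper bound on $m_t/m_c$ holds on the whole smooth moduli space.

## V. Conclusion

We have obtained the closed asymptotic formula (4.1) for physical Yukawa couplings in a heterotic standard model with non-standard embedding. It includes the field normalisations and holds at the small flux integers of the three-family model. The Higgs and the quarks in $\mathcal L_5$ concentrate on the product of an elliptic curve and a Tian-Yau surface. Their wave functions on the surface are dual to each other, so the Tian-Yau metric cancels from the result. Theorem 2 then answers the question of Ref. [1]: the observed top and charm Yukawa couplings occur in the complex structure moduli space of this model.

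The results have three limitations. First, the error in (4.1) is shown to tend to zero but is not bounded explicitly, so we do not certify a particular numerical polynomial. Secondly, the couplings are the tree-level, leading-order quantities defined in Ref. [1]. Our solutions lie far along an infinite-distance limit, where the circle in the neck has length of order $\sqrt{t/T}$ for overall Kähler scale $t$. Suppressing string corrections therefore requires $t\gg T$, and we have not shown that this is compatible with the observed gauge coupling or with moduli stabilisation. Thirdly, the up quark, the down-type quarks and the charged leptons remain massless in this model at the perturbative level.

It would be useful to compare (4.1) with the numerical methods of Refs. [3, 4] at moderate $T$, and to look for similar degenerations in the full-rank model of Ref. [5].
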